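\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sech}{{\rm sech}\,}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Nonlinearly stable modes with arbitrarily broken parity-time symmetry\\
in a derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the derivative nonlinear Schr\"odinger equation with a parity-time-
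($\PT$-) symmetric potential has nonlinearly stable solitons in the broken linear
$\PT$-symmetric phase, where stability had been seen only numerically. The
stability holds for all positive times and all small $H^1$ perturbations, and the
perturbed wave converges locally to a nearby soliton. We first establish it on an
open set of Scarff-II potentials with complex eigenvalues. We then show that the
linear eigenvalues impose no restriction: every finite conjugation-invariant list
in $\mathbb C\setminus[0,\infty)$ is exactly the point spectrum of a smooth,
exponentially decaying $\PT$-symmetric potential that carries a stable soliton.
Moreover, the linear growth rate can exceed the propagation constant of a stable
soliton by any factor. In all three cases the soliton power can be arbitrarily
small.
\end{abstract}

\maketitle

\section{Introduction}

The derivative nonlinear Schr\"odinger (DNLS) equation
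\be\label{free}
i\psi_t+\psi_{xx}+i(|\psi|^2\psi)_x=0
\ee
arises for Alfv\'en waves in plasmas~\cite{mio} and for the self-steepening of
short optical pulses~\cite{al}. It is integrable~\cite{kn}, and its exponentially
localized solitons are orbitally stable, as Colin and Ohta~\cite{co} deduced from
the conservation of power, momentum and energy.

Gain and loss destroy these conservation laws. If the resulting complex potential
is parity-time ($\PT$) symmetric~\cite{bb}, it can still have a real spectrum and
support families of solitons~\cite{mus,kyz}. Strong gain and loss produce complex
eigenvalues. In this broken phase some infinitesimal waves grow exponentially.

Nonlinearity may nevertheless stabilize a wave in the broken phase, as Lumer
{\it et al.}~\cite{lumer} found for periodic potentials. For the cubic equation
with a localized potential, Nixon and Yang~\cite{ny} derived a formal amplitude
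equation near the phase transition, which predicts linearly stable solitons above
it. For the DNLS equation, Chen and Yan~\cite{cy} obtained exact solitons in the
Scarff-II potential and showed numerically that some of them are stable in the
broken phase. Khare, Cooper and Dawson~\cite{kcd} extended the exact solutions and
studied stability by collective coordinates for real potentials. Turner and
Weinstein~\cite{tw} proved stability criteria for cubic solitons generated by
linear resonances, also for real potentials. We know of no published proof that a
soliton of either equation is nonlinearly stable in the broken phase.

Our goal is to give such a proof for the DNLS equation, and to determine how
strongly the linear symmetry may be broken. We obtain nonlinearly stable solitons
of arbitrarily small power
\begin{itemize}
\item for an open set of Scarff-II potentials with complex eigenvalues
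(Theorem~\ref{scarf});
\item for potentials with any prescribed finite point spectrum that
$\PT$ symmetry allows (Theorem~\ref{any});
\item for potentials whose linear growth rate is arbitrarily large compared with
the propagation constant of the soliton (Theorem~\ref{gain}).
\end{itemize}
The potentials are built near a Scarff-II potential whose exceptional point lies at
the edge of the continuous spectrum. There the stability problem reduces to an
explicit $2\times2$ determinant.

To pass from linear to nonlinear stability we use the virial weights of Kowalczyk,
Martel and Mu\~noz~\cite{kmm}, and the combination of virial and resolvent
estimates of Cuccagna and Maeda~\cite{cm}. Those methods take orbital stability
from conservation laws, which we do not have. Instead we separate incoming from
outgoing radiation, in the spirit of Enss~\cite{enss}, and show that little
radiation returns to the gain region. This step uses the conserved transmission
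coefficient of Eq.~(\ref{free}), whose small-data expansion has served other
purposes in Refs.~\cite{ks,tx}.

The paper is arranged as follows. Section~\ref{model} introduces the model and
proves a stability criterion. Section~\ref{secscarf} treats the Scarff-II
potential, including some of the exact modes of Ref.~\cite{cy}.
Section~\ref{secdesign} treats potentials with designed spectra, and
Sec.~\ref{concl} concludes.

\section{The DNLS model with localized $\PT$-symmetric potentials}\label{model}

\subsection{The nonlinear model}

We consider
\be\label{dnls}
i\psi_t-L\psi+i(|\psi|^2\psi)_x=0,\qquad L=-\partial_x^2+U,\qquad U=V+iW .
\ee
We call $U$ \emph{admissible} if it is smooth, $U(-x)=\overline{U(x)}$, and $U$ and
its derivatives decay exponentially. We write $\br{x}=(1+x^2)^{1/2}$,
$\|U\|_{L^1_1}=\int\br{x}|U|dx$, $\br{u,v}=\re\int u\bar v\,dx$ and
$D=-i\partial_x$. The power is $P=\int|\psi|^2dx$. The scaling
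\be\label{scale}
\psi\to s^{1/2}\psi(sx,s^2t),\qquad U\to s^2U(sx)
\ee
preserves Eq.~(\ref{dnls}) and $P$, and multiplies the spectrum of $L$ by $s^2$.

Equation~(\ref{dnls}) is locally well posed in $H^1$, with a lifetime depending
only on the norm of the data and with persistence of regularity. This follows by
the gauge transformation of Hayashi and Ozawa~\cite{ho}. The functions
$u=\psi\exp(i\int_{-\infty}^x|\psi|^2)$ and $v=u_x-\frac i2|u|^2u$ satisfy
\[
iu_t+u_{xx}=iu^2\bar v+(U-J)u,\qquad
iv_t+v_{xx}=-iv^2\bar u+(U-J)v+U'u-W|u|^2u,
\]
where $J=2\int_{-\infty}^xW|u|^2$. The terms due to $U$ contain no derivatives of
$u$ or $v$, so the Strichartz argument of Ref.~\cite{ho} applies. We may therefore
prove $H^1$ estimates for smooth solutions and pass to the limit.

A \emph{soliton} is a nonzero localized solution $\psi=e^{i\mu t}\phi(x)$ with
$\mu>0$ and $\phi(-x)=\overline{\phi(x)}$, so that
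\be\label{ode}
(L+\mu)\phi=i(|\phi|^2\phi)_x .
\ee
A soliton with propagation constant $\mu_0$ is \emph{nonlinearly stable} if it lies
on a smooth family $\phi_\mu$ and the following holds for some $c,C>0$. Whenever
$d=\|\psi(0)-\phi_{\mu_0}\|_{H^1}$ is small enough, the solution exists for all
$t\ge0$ and has the form $\psi=e^{i\theta(t)}[\phi_{\mu(t)}+\eta(t)]$, where
\be\label{stab}
\sup_{t\ge0}\big(\|\eta\|_{H^1}+|\mu-\mu_0|\big)\le Cd,\qquad
\int_0^\infty\|e^{-c|x|}\eta\|_{H^1}^2dt\le Cd^2 .
\ee
In addition, $\mu(t)$ converges and $\eta(t)\to0$ locally uniformly as
$t\to\infty$. No symmetry or spatial decay is required of the perturbation.

\subsection{General theory: the linearized problem}

The linearization at $\phi$ is
$\cL\eta=-i(L+\mu)\eta-(2|\phi|^2\eta+\phi^2\bar\eta)_x$. We extend it
complex-linearly to pairs $Z=(F,G)$, identifying $\eta$ with $(\eta,\bar\eta)$. The
equation $\cL Z=\lambda Z$ reads
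\be\label{lin}
(L+k_1^2)F=i(2|\phi|^2F+\phi^2G)_x,\qquad
(\bar L+k_2^2)G=-i(2|\phi|^2G+\bar\phi^2F)_x,
\ee
where $k_1^2=\mu-i\lambda$ and $k_2^2=\mu+i\lambda$. For $\re\lambda\ge0$ we take
$\re k_j\ge0$ and $\im k_1\le0\le\im k_2$. We call $Z$ \emph{outgoing} if it is
bounded and $F'\pm k_1F\to0$, $G'\pm k_2G\to0$ as $x\to\pm\infty$. Our spectral
condition is:
\begin{quote}
(S) Equation~(\ref{lin}) has no nonzero outgoing solution with $\re\lambda\ge0$ and
$\lambda\ne0$. The eigenvalue $0$ of $\cL$ is geometrically simple and
algebraically double.
\end{quote}

Suppose that the kernel of $\cL$ is one-dimensional, and hence spanned by $i\phi$.
Write Eq.~(\ref{ode}) as
$\phi=(-\partial_x^2+\mu)^{-1}[-U\phi+i(|\phi|^2\phi)_x]$ in the space of
continuous $\PT$-symmetric functions with norm $\sup e^{\sqrt{\mu_0}|x|/2}|\phi|$.
The linearized map is the identity plus a compact operator. It is injective because
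$i\phi$ is not $\PT$ symmetric. The implicit function theorem gives solitons
depending smoothly on $\mu$ and on $U\in L^1$, and $\cL\,\partial_\mu\phi=i\phi$.
Thus a geometrically simple zero eigenvalue is automatically at least double.

Now assume (S), so that $\cN={\rm span}\{i\phi,\partial_\mu\phi\}$ is the
generalized kernel. Choose $\chi_1,\chi_2\in C_c^\infty$ whose pairing with $\cN$
is nondegenerate. Let $\Pi$ be the projection along $\cN$ onto
$\{\br{\eta,\chi_1}=\br{\eta,\chi_2}=0\}$, and put
$\tilde\cL=\Pi\cL-(1-\Pi)$. This is a localized finite-rank perturbation of $\cL$.
We fix $c>0$ so small that all coefficients occurring below are $O(e^{-4c|x|})$,
and set $\|u\|_\loc=\|e^{-c|x|}u\|_{L^2}$.

The outgoing Green's function of $-\partial_x^2+k^2+\delta(x)$ is
\be\label{g0}
\cG_0(x,y;k)=\frac1{2k}\Big[e^{-k|x-y|}-\frac{e^{-k(|x|+|y|)}}{2k+1}\Big],\qquad
|\cG_0|\lesssim\frac{\min(\br x,\br y)}{\br{|k|}},\qquad|\partial_y\cG_0|\le1 .
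\ee
It is continuous on $\re k\ge0$. On pairs, $\cG_0$ denotes
${\rm diag}(-i\cG_0(k_1),i\cG_0(k_2))$.

\begin{lemma}\label{res}
Assume (S). For $\re\lambda\ge0$ and exponentially decaying $S$, the equation
$(\lambda-\tilde\cL)Z=S$ has a unique outgoing solution $R(\lambda)S$. It is
continuous in $\lambda$, analytic for $\re\lambda>0$, and uniformly in $\lambda$
\be\label{resb}
\|R(\lambda)S\|_\loc\lesssim\|e^{-c|x|/2}\cG_0S\|_\infty .
\ee
Moreover, every admissible potential close enough to $U$ in $L^1_1$ has a soliton
close to $\phi$ that satisfies (S).
\end{lemma}

\begin{proof}
Let $Z$ be outgoing with $(\lambda-\tilde\cL)Z=0$. Applying $1-\Pi$ gives
$Z=\Pi Z$, so $(\lambda-\cL)Z\in\cN$. Condition (S) forces $Z\in\cN$, and hence
$Z=0$. Conversely, $(\lambda-\cL)Z\in\cN$ implies $(\lambda-\tilde\cL)\Pi Z=0$. So
this injectivity, for all $\re\lambda\ge0$, is equivalent to (S).

Applying $\cG_0$, and integrating the derivative terms by parts, turns the equation
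into $Z=K(\lambda)Z+\cG_0S$. Let $\mathcal X$ be either $e^{c|x|/2}L^\infty$ or
$\br xL^\infty$. By Eq.~(\ref{g0}), $K(\lambda)$ maps $\mathcal X$ into $L^\infty$
uniformly in $\lambda$. On $\mathcal X$ it is compact, continuous in $\lambda$, and
analytic for $\re\lambda>0$. By the Fredholm alternative, $(1-K)^{-1}$ exists and
is bounded on bounded sets of $\lambda$.

For large $\lambda$ we have $K=K_\infty+O(|\lambda|^{-1/2})$ on $L^\infty$. Here
$K_\infty$ is multiplication by a localized matrix, followed by convolution with
${\rm sgn}(x)e^{-k_j|x|}$. Split each convolution into its parts from $y<x$ and
$y>x$. The four resulting functions form a vector $y$ with
\[
y'=[\Lambda+M(x)]y+e,\qquad\Lambda={\rm diag}(-k_1,k_1,-k_2,k_2),\qquad
\|e\|_{L^1}\lesssim\|(1-K_\infty)Z\|_\infty ,
\]
where $M$ and $M'$ are localized. Each component vanishes at the end of the line
from which its exponential does not grow. The entries of $\Lambda$ differ by
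$\gtrsim|\lambda|^{1/2}$. The substitution $y=(1+T)\tilde y$, with
$T_{ij}=M_{ij}/(\Lambda_j-\Lambda_i)$ for $i\ne j$ and $T_{ii}=0$, therefore removes
the off-diagonal part of $M$ up to $O(|\lambda|^{-1/2})$ in $L^1$. Integrating the
four scalar equations gives $\|Z\|_\infty\lesssim\|(1-K_\infty)Z\|_\infty$. Since
$(1-K)^{-1}=1+(1-K)^{-1}K$, the inverse is uniformly bounded on $\mathcal X$. This
proves Eq.~(\ref{resb}).

Finally, $|\cG_0|\lesssim\br x$. A small change of $U$ in $L^1_1$, with the induced
changes of $\phi$ and $\partial_\mu\phi$, thus changes $K(\lambda)$ little on
$\br xL^\infty$, uniformly in $\lambda$. Injectivity persists, and so does (S).
\end{proof}

\subsection{General theory: nonlinear stability}

\begin{theorem}\label{crit}
If $U$ is admissible, every soliton satisfying (S) is nonlinearly stable.
\end{theorem}

\begin{proof}
{\it Step 1: modulation.}
Write $\psi=e^{i\theta}(\phi_\mu+\eta)$ with $\br{\eta,\chi_j}=0$. Suppose that
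$\|\eta\|_{H^1}+|\mu-\mu_0|\le\varepsilon$ on $[0,T]$. All estimates will be uniform
in $T$. With $\phi=\phi_{\mu(t)}$,
\be\label{eta}
\eta_t=\cL_\mu\eta-i(\theta'-\mu)(\phi+\eta)-\mu'\partial_\mu\phi
-(2\phi|\eta|^2+\bar\phi\eta^2+|\eta|^2\eta)_x .
\ee
Pairing with $\chi_j$ gives $|\theta'-\mu|+|\mu'|\lesssim\|\eta\|_\loc$. Hence
\be\label{forced}
\eta_t=i\eta_{xx}-(|\eta|^2\eta)_x-i\theta'\eta+f,\qquad
\|e^{c|x|}f\|_{L^2}\lesssim\|\eta\|_\loc+\|\eta_x\|_\loc .
\ee
Define
\[
Y^2=\int_0^T\|\eta\|_\loc^2dt,\qquad
X^2=\sup_{[0,T]}\|\eta\|_{H^1}^2+Y^2+\sup_{B\ge1}\frac1B\int_0^T\!\!\int_{|x|\le B}|\eta_x|^2 .
\]
Integrating $\eta_x$ from the origin and summing over dyadic $B$, we get
\be\label{wts}
\frac1{B^3}\int_0^T\!\!\int_{|x|\le B}|\eta|^2
+\int_0^T\big(\|\br x^{-1}\eta_x\|_{L^2}^2+\|\br x^{-2}\eta\|_{L^2}^2\big)dt\lesssim X^2 .
\ee
We shall show that $X\lesssim d+Y$, and then that $Y$ is at most a multiple of $d$
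plus an arbitrarily small multiple of $X$.

{\it Step 2: $X\lesssim d+Y$.}
Put $\rho=|\psi|^2$ and $j=\im(\bar\psi\psi_x)$. Equation~(\ref{free}) conserves $P$
and $H=\int(|\psi_x|^2+\frac32\rho j+\frac12\rho^3)$, and it satisfies
\be\label{mom}
(j+\tfrac12\rho^2)_t+(2|\psi_x|^2-\tfrac12\rho_{xx}+3\rho j+\rho^3)_x=0 .
\ee
Fix a smooth $\beta$ with $0\le\beta\le1$, $\beta=0$ for $x\le-2$ and $\beta=1$ for
$x\ge-1$. For $B\ge1$ let
\[
\varrho=\beta e^{-x/B},\qquad h(x)=\frac2B\int_{-\infty}^x\varrho^2 .
\]
Then $h\lesssim\min(1,\br x/B)$. For any $u\in H^1$, integration by parts gives
\be\label{vir}
\int\big(2h'|u_x|^2-\tfrac12h'''|u|^2\big)
=\frac4B\|(\varrho u)_x\|_{L^2}^2+O\big(B^{-1}\|u\|_\loc^2\big),
\ee
because $\varrho\varrho''-\varrho'^2$ is supported in $[-2,-1]$. Since $\varrho u$
vanishes at $-2$, the Poincar\'e inequality gives
\be\label{poin}
\int_{-1}^{2B}\big(|u_x|^2+B^{-2}|u|^2\big)\lesssim\|(\varrho u)_x\|_{L^2}^2 .
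\ee

Let $\cC$ be one of $P$, $H$ and $\int h(j+\frac12\rho^2)$. Let
$\cZ(\psi)=-iL\psi-(|\psi|^2\psi)_x$ and $\dot\cC(\psi)=\cC'(\psi)\cZ(\psi)$. The
remainder $\cC_2=\cC(\phi+\eta)-\cC(\phi)-\cC'(\phi)\eta$ obeys
\be\label{rem}
\frac{d\cC_2}{dt}=\big[\dot\cC(\phi+\eta)-\cC'(\phi)\cZ(\phi+\eta)\big]_{\ge2}
+(\theta'-\mu)\cC'(\phi)[i\eta]-\mu'\cC''(\phi)[\partial_\mu\phi,\eta],
\ee
where $[\,\cdot\,]_{\ge2}$ keeps the terms of degree at least two in $\eta$. Indeed,
by gauge invariance the terms without $\theta'-\mu$ or $\mu'$ add up to
$[\cC'(\phi+\eta)-\cC'(\phi)][\cZ(\phi+\eta)-i\mu(\phi+\eta)]$, and both factors
vanish at $\eta=0$.

After integration by parts, all terms of Eq.~(\ref{rem}) other than
$[\dot\cC]_{\ge2}$ are $O(\|\eta\|_\loc^2)$. For $P$ and $H$ only the potential
contributes to $\dot\cC$, so $[\dot\cC]_{\ge2}$ is $O(\|\eta\|_\loc^2)$ and
$O(\|\eta\|_\loc^2+\|\eta_x\|_\loc^2)$, respectively. Also $P_2=\|\eta\|_{L^2}^2$
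and $H_2=\|\eta_x\|_{L^2}^2+O(\|\eta\|_{L^2}\|\eta\|_{H^1})$. Thus
\be\label{en}
\sup\|\eta\|_{L^2}\lesssim d+Y,\qquad
\sup\|\eta_x\|_{L^2}^2\lesssim d^2+(d+Y)X+\int_0^T\|\eta_x\|_\loc^2dt .
\ee

For the third functional, $|\cC_2|\lesssim\|\eta\|_{L^2}\|\eta\|_{H^1}$. By
Eq.~(\ref{mom}), $[\dot\cC]_{\ge2}$ has three parts: the form (\ref{vir}) at
$u=\eta$; localized terms with at most one factor $\eta_x$; and
$O(B^{-1}\int\varrho^2(|\eta|^3|\eta_x|+|\eta|^6))$. The last part has time integral
$O(\varepsilon^2X^2)$, by Eq.~(\ref{wts}) and the bound
$\|\varrho\eta^2\|_\infty\lesssim\|\eta\|_{L^2}(\|\varrho\eta_x\|_{L^2}+\|\varrho'\eta\|_{L^2})$.
Using Eq.~(\ref{poin}) and the mirror image of this argument, we find
\[
\sup_{B\ge1}\frac1B\int_0^T\!\!\int_{|x|\le B}|\eta_x|^2\lesssim(d+Y)X+\varepsilon^2X^2 .
\]
The left side controls $\int\|\eta_x\|_\loc^2dt$. With Eq.~(\ref{en}), and for small
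$\varepsilon$, this gives
\be\label{XY}
X\lesssim d+Y .
\ee

{\it Step 3: the cubic term barely redistributes frequencies.}
Fix $B$ and a real $n\in C_c^\infty$, and let $\cQ=\frac12n(D)(hD+Dh)n(D)$. We claim
that
\be\label{key}
\int_0^T\br{\cQ\eta,(|\eta|^2\eta)_x}dt=o(1)X^2\qquad(\varepsilon\to0).
\ee
The function $q=\beta\eta$ satisfies Eq.~(\ref{forced}) with a forcing $f_1$ such
that $\int\|\br x^2f_1\|_{L^2}^2dt\lesssim X^2$. For real $m$ define
\[
\mathcal J(m)=2\int_0^T\br{m(D)q,(|q|^2q)_x}dt
=-\big[\br{m(D)q,q}\big]_0^T+2\int_0^T\br{m(D)q,f_1}dt .
\]
The second expression and Eq.~(\ref{wts}) give
$|\mathcal J(m)|\lesssim\|m\|_{C^2}X^2$. Take $m=h(\infty)\xi n(\xi)^2$. The kernel
of $\partial_x\cQ-\beta^3\partial_xm(D)\beta$ then decreases rapidly in both
variables. So the left side of Eq.~(\ref{key}) is
$\frac12\mathcal J(m)+O(\varepsilon^2X^2)$. This $m$ is approximated in $C^2$ by its
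Poisson integral, and that integral by its Riemann sums. It therefore suffices to
prove $\mathcal J(m)=O_\zeta(\varepsilon^2X^2)$ for $m=\im(\xi-2i\zeta)^{-1}$ with
$\re\zeta\ne0$.

For small $q\in H^1$, the Riccati equation of the Kaup--Newell problem,
\[
p_x=2\zeta p+i\zeta\bar q-qp^2,
\]
has a unique small solution $p\in H^1$, by contraction. Put $\cI(q)=\int qp\,dx$,
which is gauge invariant. Suppose that $q_t=iq_{xx}-(|q|^2q)_x+f$, and set
\[
a_1=2i\zeta^2+\zeta|q|^2,\quad a_2=iq_x-2i\zeta q-|q|^2q,\quad
a_3=\zeta\bar q_x+2\zeta^2\bar q-i\zeta|q|^2\bar q,\quad
\tilde p=p_t-a_3+2a_1p+a_2p^2 .
\]
Direct differentiation gives
\[
\tilde p_x=(2\zeta-2qp)\tilde p+i\zeta\bar f-fp^2,\qquad
(qp)_t-(a_1+a_2p)_x=fp+q\tilde p .
\]
The first equation says that $\tilde p$ is the variation of $p$ in the direction
$f$. Hence $d\cI/dt=\cI'(q)f$, and for our $q$ this is $\cI'(q)f_1$.

The quadratic part of $\cI$ is $\cI_2=-\zeta\int(\xi-2i\zeta)^{-1}|\hat q|^2d\xi$.
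The operator $(\partial_x-2\zeta)^{-1}$ is bounded on $L^\infty$ and on polynomially
weighted $L^2$ spaces. The equations for $p$ and $\tilde p$ therefore give, for
$\cI_4=\cI-\cI_2$,
\[
|\cI_4|\lesssim_\zeta\varepsilon^2\|q\|_{L^2}^2,\qquad
|\cI_4'(q)f_1|\lesssim_\zeta\varepsilon^2\|\br x^{-2}q\|_{L^2}\|\br x^2f_1\|_{L^2}.
\]
Since $d\cI_2/dt=\cI_2'(q)[f_1-(|q|^2q)_x]$, we obtain
\[
\int_0^T\cI_2'(q)(|q|^2q)_x\,dt=\big[\cI_4\big]_0^T-\int_0^T\cI_4'(q)f_1\,dt
=O_\zeta(\varepsilon^2X^2).
\]
Dividing by $-\zeta$ and taking imaginary parts proves the claim.

{\it Step 4: incoming radiation is small.}
For small $\delta>0$, take $0\le n\le1$ equal to $1$ on $[-2/\delta,\delta]$ and
supported in $[-3/\delta,2\delta]$. Put $v=n(D)\eta$ and
$Q=\br{\cQ\eta,\eta}=\int h\,\im(\bar vv_x)$. On the support of $n$ we can write
$\xi=3\delta-s(\xi)^2$, with $s$ real, smooth and constant outside a compact set.
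Since $h\ge0$ and $\|[s(D),h]\|\lesssim_\delta1/B$,
\[
Q(T)\lesssim(\delta+C_\delta/B)X^2,\qquad|Q(0)|\lesssim d^2 .
\]
By Eq.~(\ref{forced}), $Q'$ is the form (\ref{vir}) at $u=v$, plus
$2\br{\cQ\eta,f-(|\eta|^2\eta)_x}$. As $h+h'\lesssim\br x/B$, the term with $f$ has
time integral $O_\delta(X^2/B)$. Equations~(\ref{poin}) and (\ref{key}) now give
\be\label{inc}
\frac1B\int_0^T\!\!\int_B^{2B}\big(|v_x|^2+B^{-2}|v|^2\big)
\lesssim d^2+\big[\delta+C_\delta/B+o(1)\big]X^2 .
\ee
The same argument gives this bound for $n(-D)\eta$ on $[-2B,-B]$.

{\it Step 5: the estimate of $Y$.}
Let $\chi(x)=\chi_0(x/B)$, where $\chi_0$ is smooth, equals $1$ on $[-1,1]$ and is
supported in $[-2,2]$. Take $B$ large. Apply $\Pi$ to Eq.~(\ref{eta}) and multiply
by $\chi$. For $Z=\chi\eta$, with $\tilde\cL$ taken at $\mu_0$, we get
\[
Z_t=\tilde\cL Z+S,\qquad S=-i(S_++S_-)+S_0,\qquad
S_\pm=1_{\pm x>0}(2\chi'\eta_x+\chi''\eta).
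\]
The term $S_0$ collects the nonlinear terms, the terms of order
$(\mu-\mu_0)\eta$, and the cutoff errors in the localized coefficients. Hence
$\|S_0\|_{L^2_tL^1_x}\lesssim(C_B\varepsilon+e^{-cB})X$. Also
$\|S_\pm\|_{L^2_tL^1_x}\lesssim X$.

From now on a hat denotes $\int_0^Te^{-\lambda t}(\cdot)\,dt$. Then
\[
\hat Z=R(\lambda)[\hat S+Z(0)]-e^{-\lambda T}R(\lambda)Z(T).
\]
One integration by parts in Eq.~(\ref{g0}), with Eq.~(\ref{resb}), gives
$\|R(\lambda)Z(t)\|_\loc\lesssim_B\|\eta(t)\|_{H^1}/\br{|\lambda|}$. So
$R(\lambda)Z(T)$ lies in the Hardy space of the right half-plane. By the
Paley--Wiener theorem, the last term is the transform of a function vanishing for
$t<T$, and is orthogonal to $\hat Z$ on the imaginary axis. Plancherel's theorem
yields
\be\label{Y1}
Y\lesssim C_Bd+(C_B\varepsilon+e^{-cB/2})X
+\sum_\pm\big\|\,\|e^{-c|x|/2}\cG_0\hat S_\pm\|_\infty\big\|_{L^2(i\mathbb R)} .
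\ee

We treat $S_+$ and the first component, with $k=k_1$. The other cases follow by
reflection and conjugation. The region $x>B$ contributes $O(e^{-cB/4}X)$. For
$x\le B\le y$ we have $\cG_0(x,y;k)=\cG_0(x,B;k)e^{-k(y-B)}$. It remains to bound
\[
\alpha(\lambda)=\br{|k|}^{-1}\int_B^{2B}e^{-k(y-B)}(2\chi'\hat\eta_x+\chi''\hat\eta)\,dy
\]
in $L^2(i\mathbb R)$. The set $|k|\ge1/\delta$ contributes $O(\delta X)$. For
$|k|\le1/\delta$, split $\eta=v+(1-n(D))\eta$. By the Cauchy--Schwarz inequality,
the square of the contribution of $v$ is bounded by Eq.~(\ref{inc}). The other part
of $\alpha$ is at most a constant times
$\|\Theta\|_{H^2}\|\br x^{-2}\hat\eta\|_{L^2}$, where
\[
\Theta(\xi)=[1-n(\xi)]\int_B^{2B}(2i\xi\chi'+\chi'')e^{i\xi y-k(y-B)}dy .
\]
On the support of $1-n$, either $\xi\ge\delta$ or $\xi\le-2/\delta$. Since
$\im k\le0$ and $|k|\le1/\delta$, in both cases $|i\xi-k|\ge|\xi|/2$. Repeated
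integration by parts gives $\|\Theta\|_{H^2}\lesssim_\delta1/B$. Altogether,
\be\label{Y2}
Y\lesssim C_Bd+\big[\delta^{1/2}+C_\delta B^{-1/2}+o(1)\big]X ,
\ee
with an implied constant independent of $\delta$ and $B$. We choose $\delta$ small,
then $B$ large, then $\varepsilon$ small. Equations~(\ref{XY}) and (\ref{Y2}) give
$X\le Cd$.

{\it Step 6: the propagation constant.}
For $\mu$ near $\mu_0$, the operator $\cL_\mu$ is Fredholm of index zero with a
one-dimensional kernel. Its adjoint kernel is spanned by an exponentially decaying
$\Xi_\mu$, smooth in $\mu$. Since $i\phi$ is in the range,
$\br{i\phi,\Xi_\mu}=0$. By (S), $\partial_\mu\phi$ is not in the range, so we can
normalize $\br{\partial_\mu\phi,\Xi_\mu}=1$. Equation~(\ref{eta}) then gives
\be\label{mu}
\Big|\frac d{dt}\big(\mu+\br{\eta,\Xi_\mu}\big)\Big|\lesssim\|\eta\|_\loc^2 .
\ee
Hence $|\mu-\mu_0|\lesssim d$. For $d\ll\varepsilon$ this improves the assumption of
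Step 1. By continuity the solution is global and satisfies Eq.~(\ref{stab}).
The function $\|\eta\|_\loc^2$ is integrable and has a bounded derivative, so it
tends to zero. The $H^1$ bound turns this into local uniform convergence, and
Eq.~(\ref{mu}) shows that $\mu(t)$ converges.
\end{proof}

\section{Nonlinear modes in the $\PT$-symmetric Scarff-II potential}\label{secscarf}

We first consider
\be\label{ps}
U=V_0\,{\rm sech}^2x+iW_0\,\sech x\tanh x .
\ee

\subsection{Linear spectral problem}

The Jost solutions $\Phi_\pm\sim e^{\mp kx}$ $(x\to\pm\infty)$ of $(L+k^2)\Phi=0$
have the Wronskian
\be\label{wr}
\mathcal W(k)=\frac{2\Gamma(k+1)^2\Gamma(k+\frac12)^2}
{\prod_{\pm,\pm}\Gamma\big(k+\frac12(1\pm s_+\pm s_-)\big)},\qquad
s_\pm=\sqrt{\tfrac14-V_0\pm|W_0|},
\ee
with independent signs in the product. This is $2k$ divided by the known
transmission amplitude at wave number $ik$~\cite{ksu}. Its zeros in $\re k>0$ give
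the eigenvalues $-k^2$. In particular, when
\be\label{broken}
|W_0|>\max\big(\tfrac14-V_0,\ \tfrac34+V_0\big),\qquad V_0<0,
\ee
$L$ has the nonreal eigenvalues $-(s_+-1\pm s_-)^2/4$; see also Ref.~\cite{ahmed}.
The point $(V_0,W_0)=(-\frac14,-\frac12)$ is a corner of this region.

Let ${\rm gd}\,x=\arctan\sinh x$. For small $\nu\ge0$ put
$u_\nu=\exp[i(\frac12-\nu){\rm gd}\,x]$ and $U_\nu=u_\nu''/u_\nu$. This is the
potential (\ref{ps}) with $V_0=-(\frac12-\nu)^2$ and $W_0=\nu-\frac12$. So $U_0$ is
the corner potential, and $u_0^2\to\pm i$ as $x\to\pm\infty$.
Equation~(\ref{wr}) becomes
\be\label{wnu}
\mathcal W_\nu(k)=\frac{2k(k+\nu)\Gamma(k+\frac12)^2}{\Gamma(k+1-\nu)\Gamma(k+1+\nu)} .
\ee

To cover Sec.~\ref{secdesign} as well, we consider admissible potentials
\be\label{class}
U=U_\nu+\tilde U,\qquad\|\tilde U\|_{L^1_1}\lesssim\nu,\qquad
\|\tilde U\|_{L^1}\lesssim\nu\kappa,\qquad\nu,\kappa\to0 .
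\ee
Fix a small absolute constant $k_0$, and let $\re k\ge0$. For $|k|\ge k_0/2$ we have
$|\mathcal W_\nu|\gtrsim|k|$. The outgoing Green's function for $U_\nu$ and its
first derivatives are then uniformly bounded. By a Neumann series the same is true
for $U$, and $L+k^2$ has no outgoing null solution.

For $|k|\le k_0$ we cut the line at the origin. Let $\cG_D$ be the outgoing Green's
function with a Dirichlet condition there. Let $\Phi(x;k)$ be the outgoing solution
of $(L+k^2)\Phi=w(k)\delta(x)$ with $\Phi(0)=1$. The function $w$ is the Wronskian
times a nonvanishing analytic factor, and $w(\bar k)=\overline{w(k)}$. We have
\begin{gather}
|\cG_D|\lesssim\min(|x|,|y|)\,e^{-\re k|x-y|},\qquad
|\partial_x\cG_D|+|\partial_y\cG_D|\lesssim e^{-\re k|x-y|},\label{gd}\\
|\Phi-u_0e^{-k|x|}|\lesssim(|k|+\nu)e^{-\re k|x|},\qquad
\int|\Phi'-(u_0e^{-k|x|})'|e^{-2\kappa|x|}dx\lesssim(|k|+\nu)\Big(1+\frac{|k|}\kappa\Big),\label{phi}\\
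w=2\pi k(k+\nu)[1+O(|k|+\nu)]+\int\tilde Uu_\nu^2e^{-2k|x|}dx+O\big(\nu\kappa(|k|+\nu)\big).\label{w}
\end{gather}
For $\tilde U=0$ these follow from Eq.~(\ref{wnu}) and the Volterra equations for
the Jost solutions. Indeed, on $\pm x\ge0$ the functions $e^{\pm kx}\Phi_\pm$ are
bounded and analytic near $k=0$, their $x$-derivatives are $O(e^{-|x|/2})$, and at
$k=0$ they equal $u_\nu/u_\nu(\pm\infty)$. In general, mark the objects for $U_\nu$
by a superscript $\nu$. Then
\[
\cG_D=\cG_D^\nu-\cG_D^\nu\tilde U\cG_D,\qquad
\Phi=\Phi^\nu-\cG_D^\nu\tilde U\Phi,\qquad
w=w^\nu+\int\tilde U\Phi^\nu\Phi\,dx .
\]
The first two equations are contractions with constant $O(\nu)$. They give
Eq.~(\ref{gd}), and show that $\Phi-\Phi^\nu$ and its derivative are $O(\nu)$ and
$O(\nu\kappa)$ times $e^{-\re k|x|}$. Equations~(\ref{phi}) and (\ref{w}) follow.

Finally, for a localized $N$, an outgoing function solves $(L+k^2)F=N'$ exactly when
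\be\label{ls}
F=F(0)\Phi-\int\partial_y\cG_D(\cdot,y)N(y)\,dy,\qquad w(k)F(0)=-\int\Phi'N\,dy .
\ee

\subsection{Existence and stability of nonlinear modes}

Put $\mu=\kappa^2$, $z_j=k_j/\kappa$ and $\sigma=z_1+z_2$. Note that
$z_1^2+z_2^2=2$.

\begin{lemma}\label{red}
There is an absolute constant $C_1$ with the following property. Consider a sequence
of potentials (\ref{class}) such that:
\begin{enumerate}
\item[(i)] $w(\kappa)>0$ and $w(\kappa)/\kappa\to0$;
\item[(ii)] $w(\kappa z)/2w(\kappa)\to\omega(z)$ locally uniformly in $\re z\ge0$;
\item[(iii)] $|w(\kappa z)|\ge C_1|z|w(\kappa)$ for $z_*\le|z|\le k_0/\kappa$, with
$z_*$ fixed.
\end{enumerate}
Suppose that the function
\be\label{evans}
\cD=g(z_1)g(z_2)-\frac{\sigma^2}{(2+\sigma)^2},\qquad g(z)=\frac2{1+z}-\omega(z),
\ee
has a double zero at $\lambda=0$ and no other zero in $\re\lambda\ge0$. Then, far
enough along the sequence, there is a soliton with $\mu=\kappa^2$ that satisfies
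(S). Its power tends to zero.
\end{lemma}

\begin{proof}
Since $u_0^2\to\pm i$ at $\pm\infty$ and $\int u_0u_0'=i$, we have
\be\label{I}
-i\int(u_0e^{-\kappa z|y|})'\,u_0\,e^{-\kappa(2+z')|y|}dy\ \longrightarrow\
I(z,z')=1-\frac{2z}{2+z+z'}
\ee
locally uniformly for $\re z,\re z'\ge0$. In particular $I(z,z)=1/(1+z)$.

{\it Existence.} Put $\phi=\sqrt A\,u$ with $u(0)=1$. By Eq.~(\ref{ls}) at
$k=\kappa$, Eq.~(\ref{ode}) becomes
\[
u=\Phi-iA\int\partial_y\cG_D\,|u|^2u\,dy,\qquad w(\kappa)=-iA\int\Phi'|u|^2u\,dy .
\]
For $0\le A\le3w(\kappa)$, the first equation is a contraction on a ball of
$\PT$-symmetric functions with norm $\sup e^{\kappa|x|}|u|$. The contraction
constant is $O(A/\kappa)=o(1)$. So $u=u_0e^{-\kappa|x|}+o(1)$ in this norm. The
right side of the second equation is real by $\PT$ symmetry and continuous in $A$.
By Eqs.~(\ref{phi}) and (\ref{I}) it equals $A[\frac12+o(1)]$. Hence there is a
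solution with $A=2w(\kappa)[1+o(1)]$, and $P\sim A/\kappa\to0$.

{\it Large $\lambda$.} If $|\lambda|\ge k_0^2/2$, then $|k_j|\ge k_0/2$. The bound on
the full Green's function shows that an outgoing solution of Eq.~(\ref{lin}) has
$\|Z\|_\infty\lesssim P\|Z\|_\infty$. So $Z=0$.

{\it Intermediate $\lambda$.} For $|\lambda|\le k_0^2/2$ we apply Eq.~(\ref{ls}) to
$F$, and its mirror image to $G$. By Eq.~(\ref{gd}), the values $c_1=F(0)$ and
$c_2=G(0)$ determine $Z$, with
\[
F=c_1\Phi(x;k_1)+O(P|c|),\qquad G=c_2\Phi(-x;k_2)+O(P|c|),\qquad|c|=\max|c_j| ,
\]
uniformly in $x$. Two scalar equations remain. By Eq.~(\ref{phi}) they imply
$|w(k_j)c_j|\le C_2A(1+|z_j|)|c|$, where $C_2$ is absolute once $\nu$ is small. If
$C_1>6C_2$, then (iii) forces $c=0$ whenever $|z_1|,|z_2|\ge\max(z_*,1)$.

{\it Bounded $\lambda/\mu$.} Divide the two scalar equations by $A$. By (ii) and
Eqs.~(\ref{phi}) and (\ref{I}), their matrix converges uniformly to
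\[
\begin{pmatrix}\omega(z_1)-2I(z_1,z_1)&-I(z_1,z_2)\\
-I(z_2,z_1)&\omega(z_2)-2I(z_2,z_2)\end{pmatrix}.
\]
The convergence also holds on a disc around $\lambda/\mu=0$, where both matrices are
analytic. Since $4-(z_1-z_2)^2=\sigma^2$, the limiting determinant is $\cD$. By
Hurwitz's theorem the exact determinant has two zeros in a small such disc, and no
other zero in the range considered. This reduction preserves algebraic
multiplicities~\cite{gs}.

At $\lambda=0$ all entries of the limiting matrix equal $-\frac12$. The exact matrix
is therefore nonzero, and the kernel of $\cL$ is one-dimensional. As shown in
Sec.~\ref{model}, the zero eigenvalue is then at least double. It accounts for both
zeros, which proves (S).
\end{proof}

\begin{theorem}\label{scarf}
For every sufficiently small $\mu>0$ there is a neighborhood of
$(V_0,W_0)=(-\frac14,-\frac12)$ in which the Scarff-II potential has a soliton with
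propagation constant $\mu$ that satisfies (S), and so is nonlinearly stable. Its
power is $O(\sqrt\mu)$. The neighborhood contains a nonempty open subset of the
broken phase (\ref{broken}).
\end{theorem}

\begin{proof}
Take $\nu=0$ and $\tilde U=0$. Then $w=2\pi k^2[1+O(k)]$, so (i)--(iii) hold with
$\omega=z^2/2$, and $P\sim4\pi\kappa$. We use
\[
z_1z_2=\tfrac12\sigma^2-1,\qquad(1+z_1)(1+z_2)=\tfrac12\sigma(\sigma+2),\qquad
z_1^3+z_2^3=3\sigma-\tfrac12\sigma^3
\]
to find
\begin{gather*}
\cD=\frac{(\sigma^2-2)^2}{16}+\frac{\sigma^3-6\sigma+4}{\sigma(\sigma+2)}
-\frac{\sigma^2}{(\sigma+2)^2}=\frac{(\sigma-2)\,\mathcal P(\sigma)}{16\sigma(\sigma+2)^2},\\
\mathcal P=\sigma^6+6\sigma^5+12\sigma^4+24\sigma^3+52\sigma^2+24\sigma-64 .
\end{gather*}
The numbers $z_1$ and $z_2$ lie in the closed fourth and first quadrants, so
$\re(z_1z_2)\ge0$. Thus $\re\sigma^2\ge2$, $\re\sigma\ge\sqrt2$ and
$|\arg\sigma|<\pi/4$. Estimating term by term,
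\[
\re(\sigma^{-4}\mathcal P)\ge2+6\sqrt2+12+0+0-6-16=6\sqrt2-8>0 .
\]
Since $\sigma^2=2+2\sqrt{1+\lambda^2/\mu^2}$, the factor $\sigma-2$ vanishes only at
$\lambda=0$, and to second order. Lemma~\ref{red} gives (S) at the corner.
Lemma~\ref{res} extends it to a neighborhood, and Theorem~\ref{crit} applies.
\end{proof}

The exact modes of Ref.~\cite{cy} have $\mu=\frac14$ and can be written as
\be\label{exact}
\phi=\sqrt{a\,\sech x}\;e^{-ib\,{\rm gd}\,x},\qquad
V_0=-\tfrac34-b^2+ab,\qquad W_0=2b-\tfrac32a .
\ee
The criterion covers some of them, in the unbroken phase.

\begin{proposition}
If $0<|b|<\frac12$, the soliton (\ref{exact}) is nonlinearly stable for all
sufficiently small $a>0$.
\end{proposition}

\begin{proof}
At $a=0$ we have $s_\pm=1\pm|b|$. The only zero of Eq.~(\ref{wr}) in $\re k\ge0$ is
then the simple zero $k=\frac12$, with eigenfunction $\phi_0=\phi/\sqrt a$. The
perturbation argument of Lemma~\ref{res}, applied to $\cL$, shows that for small $a$
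outgoing solutions occur only near $\lambda=0$. There $\cL$ has two eigenvalues,
counted with multiplicity. To first order in $a$, the off-diagonal entry of $\cL$ on
their spectral subspace is a nonzero multiple of
\[
a\int\phi_0(|\phi_0|^2\phi_0)'dx
=\frac{ia}2\int_{-\pi/2}^{\pi/2}\sin\vartheta\cos\vartheta\sin(2b\vartheta)\,d\vartheta\ne0 .
\]
So the kernel is one-dimensional, both eigenvalues are zero, and (S) holds.
\end{proof}

\section{Nonlinear modes in $\PT$-symmetric potentials with designed spectra}\label{secdesign}

Next we add a weak and wide tail to the Scarff-II potential. Near the corner, such a
tail controls the whole linear point spectrum.

\subsection{Linear spectral problem}

Let $r(z)=z+O(1)$ be a real rational function with all its poles on the negative
axis. By partial fractions,
\[
r(z)=z+r_0+\int_0^\infty\gamma(y)e^{-2zy}dy ,
\]
where $\gamma$ is a real sum of polynomials times decaying exponentials. Fix a real
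even $\beta_0\in C_c^\infty$ with integral one, and set
\be\label{design}
U=U_\nu+\frac{2\pi\nu}{u_\nu^2}\Big[\kappa r_0\beta_0(x)
+\frac{\kappa^2}2\gamma(\kappa\br x)\Big],\qquad\kappa=\nu^2 .
\ee
This potential is admissible and of the form (\ref{class}), and
$\|U-U_0\|_{L^1_1}\lesssim\nu$. For $k=\kappa z$ with $|k|\le k_0$,
Eq.~(\ref{w}) gives
\[
\frac{w(\kappa z)}{2\pi\nu\kappa}=z(1+\nu z)[1+O(|k|+\nu)]+r(z)-z+O_r(|k|+\nu).
\]
The first error constant is absolute, and $|1+\nu z|\ge1$ for $\re z\ge0$. Therefore,
as $\nu\to0$,
\be\label{lim}
\frac{w(\kappa z)}{2\pi\nu\kappa}\to r(z)\ \text{ locally uniformly},\qquad
|w(\kappa z)|\ge\pi\nu\kappa|z|\ \text{ for } z_*\le|z|\le k_0/\kappa ,
\ee
where $z_*$ depends only on $r$. Recall that the Wronskian has no zeros with
$|k|\ge k_0$ and $\re k\ge0$.

\subsection{Nonlinear modes and stability}

\begin{theorem}\label{any}
Let $E_1,\dots,E_N\in\mathbb C\setminus[0,\infty)$ be a list that is invariant under
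complex conjugation, with repetitions allowed, and let $P_0>0$. There is an
admissible potential such that:
\begin{enumerate}
\item[(a)] the eigenvalues of $L$, counted with algebraic multiplicity, are exactly
$E_1,\dots,E_N$, and $L$ has no spectral singularity;
\item[(b)] Eq.~(\ref{dnls}) has a nonlinearly stable soliton of power less than $P_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p_0(z)=\prod_j(z-\sqrt{-E_j})$, with all roots in $\re z>0$. Take a small closed
ball $\mathcal B$ around $p_0$ in the space of real monic polynomials of degree $N$,
so that the roots stay in $\re z>0$. For $p\in\mathcal B$, use
Eq.~(\ref{design}) with $r=p(z)/(z+1)^{N-1}$. Equation~(\ref{lim}) is uniform on
$\mathcal B$.

By Rouch\'e's theorem, for small $\nu$ the function $w(\kappa z)$ has exactly $N$
zeros in $\re z\ge0$, and they are close to those of $p$. Let $T_\nu(p)$ be the monic
polynomial with these zeros. It is real by $\PT$ symmetry, it is continuous in $p$,
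and $T_\nu(p)\to p$ uniformly on $\mathcal B$. Brouwer's theorem, applied to
$p\mapsto p_0+p-T_\nu(p)$, gives a $p$ with $T_\nu(p)=p_0$. For this $p$ the
eigenvalues of $L$ are exactly $\kappa^2E_j$, and the Wronskian has no zero on the
imaginary axis.

Theorem~\ref{scarf} provides a soliton for $U_0$ that satisfies (S) and has power
less than $P_0$. We fix it independently of $\nu$. Since
$\|U-U_0\|_{L^1_1}\lesssim\nu$, Lemma~\ref{res} continues it to $U$ for small $\nu$.
It is nonlinearly stable by Theorem~\ref{crit}. The scaling (\ref{scale}) with
$s=1/\kappa$ moves the eigenvalues to $E_j$.
\end{proof}

In this construction the eigenvalues are small compared with the propagation
constant of the soliton. The next result shows that this is not necessary for
stability. The ratio that it concerns is invariant under the scaling (\ref{scale}).

\begin{theorem}\label{gain}
For all $M,P_0>0$ there is an admissible potential with a nonlinearly stable soliton
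of power less than $P_0$ and propagation constant $\mu$, such that $L$ has an
eigenvalue $E$ with $\im E>M\mu$.
\end{theorem}

\begin{proof}
Fix $m\ge\max(10^4,2C_1)$. For large $\ell$ put $\alpha=(\ell/4m)^{1/3}$ and
\[
g(z)=m(z_0-z)\Omega(z)^3,\qquad\Omega(z)=\frac{(z+\alpha)^2+\ell^2}{(z+\ell)^2},\qquad
z_0=1+\frac1{2m\Omega(1)^3} .
\]
Then $g(1)=\frac12$ and $1<z_0<1.1$. The only zero of $g$ in $\re z\ge0$ is $z_0$.
Let $\omega=2/(1+z)-g$, and use Eq.~(\ref{design}) with $r=\omega/m$. By
Eq.~(\ref{lim}), $w(\kappa)\sim\pi\nu\kappa/m$, and (i)--(iii) of Lemma~\ref{red}
hold with this $\omega$.

{\it The zeros of $\cD$.} We work in the $\lambda$-plane cut along
$\pm i[\mu,\infty)$, where $\re z_j>0$. On the cuts, one $z_j$ is $\pm i\xi$ with
$\xi\ge0$, and the other is $y=\sqrt{2+\xi^2}$. Since $\Omega(y)\ge\frac12$, we have
$|g(y)|\ge my/40$. Also
\[
|g(\pm i\xi)|\ge m\sqrt{1+\xi^2}\,|\Omega(i\xi)|^3,\qquad
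|\Omega(i\xi)|\ge\frac{\max(\alpha,|\xi-\ell|)}{\xi+\ell} .
\]
If $|\xi-\ell|\ge\ell/2$, then $|\Omega(i\xi)|\ge\frac15$, and so
$|g(z_1)g(z_2)|\ge m^2/5000>1$. Otherwise
\[
|g(z_1)g(z_2)|\ge\frac{m^2}{40}\cdot\frac{\ell^2}4\Big(\frac{2\alpha}{5\ell}\Big)^3
=\frac m{10^4}\ge1 .
\]
The product also tends to infinity with $|\lambda|$, whereas
$|\sigma/(2+\sigma)|<1$. Hence $\cD$ has no zero on the cuts. By Rouch\'e's theorem
it has as many zeros in the cut plane as $g(z_1)g(z_2)$, namely two. Since $\cD$ is
even in $\lambda$ and vanishes at $0$, both zeros are at the origin.
Lemma~\ref{red} and Theorem~\ref{crit} now give a nonlinearly stable soliton with
$\mu=\kappa^2$. Its power tends to zero with $\nu$.

{\it The linear spectrum.} Put $z=i\ell+\alpha(\zeta-1)$, with $\zeta$ bounded and
$\ell\to\infty$. Then $\Omega=(\alpha/\ell)[\zeta+o(1)]$, and
\[
-4i\ell\,\omega(z)\to\zeta^3-8 .
\]
So $\omega$ has a zero $z_\ell=i\ell+\alpha[1+o(1)]$ in the right half-plane, with
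$\im z_\ell^2\sim2\alpha\ell$. Fix $\ell$ so that $\im z_\ell^2>M$. By
Eq.~(\ref{lim}) and Hurwitz's theorem, $L$ has an eigenvalue
$E=-\mu[\bar z_\ell^2+o(1)]$ as $\nu\to0$. Thus $\im E>M\mu$ for small $\nu$.
\end{proof}

\section{Conclusions and discussions}\label{concl}

We have proved that DNLS solitons can be nonlinearly stable in the broken linear
$\PT$-symmetric phase. This happens on an open set of Scarff-II potentials. It also
happens with any prescribed finite point spectrum that the symmetry allows, and with
linear growth rates arbitrarily larger than the propagation constant. A soliton of
small power suffices because these linear modes emerge from a double zero of the
Wronskian at the edge of the continuous spectrum. They are therefore very sensitive
to the soliton, which removes them from the linearized spectrum.

The parameter neighborhoods and the basins of attraction have not been quantified.
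The stable modes that we found in the broken Scarff-II phase have small $\mu$, and
they differ from the exact modes (\ref{exact}). For exact modes in the broken phase,
Theorem~\ref{crit} shows that condition (S) would imply nonlinear stability, but we
have not verified it there. Solitons with internal modes, and the confining
potentials of Ref.~\cite{cy}, lie outside the present theory.

\end{document}
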